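\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}{Claim}[thm]

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\U}{\mathbb{U}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Sr}{\mathbb{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\del}{\backslash}
\newcommand{\hA}{\widehat{A}}
\newcommand{\agde}{\mathrm{AG}(2,3)\backslash e}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\Cr}{Cr}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title{Quaternary matroids over fields of characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M$ be a quaternary matroid with no $U_{3,6}$-minor. We prove that if
$M$ is representable over one field of characteristic two that does not
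contain $\GF(4)$, then it has a representation over $\GF(2)(\alpha)$ in
which every nonzero subdeterminant has the form $\alpha^{i}(1+\alpha)^{j}$.
This establishes a strong form of a conjecture of Pendavingh and Van Zwam
for matroids with no $U_{3,6}$-minor.
\end{abstract}

\maketitle

\section{Introduction}

A matroid that is representable over two fields is often forced to be
representable over many others. Tutte showed that a binary matroid with a
representation in any other characteristic is regular.
Whittle~\cite{Whi97} found all the results of this kind for ternary
matroids. For example, a matroid is representable over $\GF(3)$ and
$\GF(8)$ if and only if it is near-regular. No such classification is known
for quaternary matroids, although Vertigan described those that are
$\GF(5)$-representable (see~\cite{PZlift}).

The problem is open even when the second field has characteristic two.
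Let $\U_{1}^{(2)}$ be the partial field consisting of zero and the elements
$\alpha^{i}(1+\alpha)^{j}$ of $\GF(2)(\alpha)$, where $i$ and $j$ are
integers. Pendavingh and Van Zwam~\cite{PZlift} proposed the following
characterization.

\begin{conj}\label{conj}
A matroid is representable over $\GF(2^{k})$ for every $k>1$ if and only if
it is representable over $\U_{1}^{(2)}$.
\end{conj}

Nelson and Van Zwam~\cite{NZ15} described the matroids representable over
$\GF(4)$ and $\GF(2^{t})$, for odd $t\geq 3$, provided that they are highly
connected and have a large projective geometry as a minor. Grace~\cite{Gra}
treated the highly connected quaternary matroids that are representable in
every characteristic, subject to hypotheses from matroid structure theory.

We make no assumption on connectivity or size. Instead we exclude the
single minor $U_{3,6}$. The quaternary matroids with no $U_{3,6}$-minor
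were studied by Geelen, Oxley, Vertigan, and Whittle~\cite{GOVW}. They
include all binary and sixth-roots-of-unity matroids, and also the
$2$-regular matroids, whose excluded minors were found by Brettell, Oxley,
Semple, and Whittle~\cite{BOSW}.

\begin{thm}\label{main}
Let $M$ be a quaternary matroid with no $U_{3,6}$-minor. The following are
equivalent:
\begin{enumerate}
\item $M$ is representable over some field of characteristic two that does
not contain $\GF(4)$;
\item $M$ is representable over $\GF(8)$;
\item $M$ is representable over every field of characteristic two that has
more than two elements; and
\item $M$ is representable over $\U_{1}^{(2)}$.
\end{enumerate}
\end{thm}

Thus Conjecture~\ref{conj} holds for matroids with no $U_{3,6}$-minor, and
for them two fields do the work of infinitely many. We do not settle the
conjecture for matroids that have a $U_{3,6}$-minor. Within our class,
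however, the classification in characteristic two is complete.

\begin{cor}\label{three}
Let $M$ be a quaternary matroid with no $U_{3,6}$-minor. Among the fields
of characteristic two, $M$ is representable over all of them, over all but
$\GF(2)$, or over exactly those that contain $\GF(4)$.
\end{cor}

The three cases are illustrated by $F_{7}$, $U_{2,4}$, and
$\mathrm{AG}(2,3)$. Our proof also controls the individual representations.

\begin{thm}\label{cross}
Let $M$ be a $3$-connected quaternary matroid with no $U_{3,6}$-minor. Let
$A$ represent $M$ over a field of characteristic two that does not contain
$\GF(4)$. If a minor $N$ of $A$ represents $U_{2,5}$ or $U_{3,5}$, then
every cross ratio of $A$ is a cross ratio of $N$.
\end{thm}

Here is a sketch of the argument. We combine the two given representations
into one matrix $A$ over a product of fields. A $U_{2,5}$-minor of $A$ is
the image of one of two generic five-point lines, and we try to lift the
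whole of $A$ to the coordinate ring of that line. Lifts of representations
were developed by Pendavingh and Van Zwam~\cite{PZlift}. The difficulty is
that $A$ might have two five-point minors that call for different lifts.

To overcome this we use the companion matrices of Geelen, Gerards, and
Kapoor~\cite{GGK}. As in the work of Hall, Mayhew, and Van Zwam~\cite{HMZ},
the companion is a matrix over a function field. We find elements $u$ and
$v$ such that both $A-u$ and $A-v$ lift, and we glue the lifts to form a
matrix $\hA$. This matrix could fail to be a lift in two ways. A
subdeterminant could be nonzero in $\hA$ but zero in $A$. We pivot such a
subdeterminant into a $3\times 4$ submatrix, and there we find a
$U_{3,6}$-minor. Alternatively, a nonzero subdeterminant could fail to be a
unit. Reducing modulo a maximal ideal then gives a proper weak-map image of
$M$. The excluded minors for $\GF(4)$ show that this image is quaternary,
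which contradicts a theorem in~\cite{GOVW}.

Section~\ref{sec:confine} shows that the new matrix acquires no new cross
ratios, so that the induction can continue. Lifts are set up in
Section~\ref{sec:setup}, and $u$ and $v$ are found in
Section~\ref{sec:conn}. The main argument is in Section~\ref{sec:red}. Our
matroid terminology follows Oxley~\cite{Oxl}.

\section{Preliminaries}

\subsection{Partial fields}
We need only those partial fields~\cite{SWpf} that consist of zero and all
the units of a ring. Unless we say otherwise, rings are nonzero and
commutative, and have characteristic two. A matrix over a ring $R$ is an
\emph{$R$-matrix} if each of its subdeterminants is zero or a unit. Suppose
that the rows and columns of such a matrix $A$ are labeled by disjoint sets
$X$ and $Y$. We write $A[Z]$ for the submatrix on the labels in $Z$, and
$A-Z$ for the submatrix on the remaining labels. The matrix $A$
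\emph{represents} the matroid $M[I|A]$ on $X\cup Y$, whose bases are the
sets $X\triangle Z$ such that $A[Z]$ is square with nonzero determinant.

Applying a ring homomorphism to $A$ does not change this matroid. Nor does
pivoting, or \emph{scaling} rows and columns by units. Transposing gives
the dual. The $R$-representable matroids are closed under direct sums and
$2$-sums~\cite{SWpf}. If $K$ is a field, then a matroid is representable
over the ring $\GF(4)\times K$ exactly when it is representable over both
factors.

A \emph{minor} of $A$ is obtained by pivoting, scaling, and removing rows
and columns. Two matrices are \emph{similar} if one is obtained from the
other by pivoting, scaling, transposing, and relabeling. The bipartite
graph $G(A)$ on $X\cup Y$ has an edge for each nonzero entry of $A$. It is
connected if and only if $M[I|A]$ is. Given a maximal forest of $G(A)$,
there is exactly one scaling of $A$ in which the entries on that forest are
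all equal to~$1$.

\subsection{Cross ratios}
An element $p\notin\{0,1\}$ is a \emph{cross ratio} of $A$ if $A$ has a
minor similar to
$\left[\begin{smallmatrix}1&1\\1&p\end{smallmatrix}\right]$. The set of
cross ratios is $\Cr(A)$. With $p$, it contains all the \emph{associates}
\[
p,\qquad \frac1p,\quad 1+p,\quad \frac{p}{1+p},\qquad
\frac{1}{1+p},\quad \frac{1+p}{p}.
\]
These six maps form a copy of $S_{3}$. The second, third, and fourth are
involutions. The last two have order three, and they fix both elements of
$\GF(4)\setminus\GF(2)$. The alternating product of the entries around an
induced cycle of $G(A)$ belongs to $\Cr(A)\cup\{1\}$, since pivoting
shortens the cycle to one of length four with the same product.

A \emph{five-point} matrix is one that represents $U_{2,5}$ or $U_{3,5}$.
Any such matrix is similar to
\[
D(p,q):=\begin{bmatrix}1&1&1\\1&p&q\end{bmatrix},
\]
where $p$, $q$, $1+p$, $1+q$, and $p+q$ are units. Number the columns of
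$[I|D(p,q)]$ from $1$ to $5$. Each four-element subset contributes one class
of associates to $\Cr(D(p,q))$, and these five classes contain
\begin{equation}\label{five}
p,\qquad q,\qquad \frac qp,\qquad \frac{1+q}{1+p},\qquad
\frac{p(1+q)}{q(1+p)}.
\end{equation}
Permuting $1$, $2$, and $3$ applies the same associate map to $p$ and $q$.
Hence, given cross ratios that come from two different subsets, we can
relabel so that the first is $p$ and the second is an associate of $q$. In
particular, over a field, any two such cross ratios generate a subfield
that contains all the others.

\subsection{Two generic lines}
Let $\alpha$, $x$, and $y$ be indeterminates, and define
\[
\U:=\GF(2)\Big[\alpha,\frac{1}{\alpha(1+\alpha)}\Big],\qquad
\V:=\GF(2)\Big[x,y,\frac{1}{xy(1+x)(1+y)(x+y)}\Big].
\]
The units of $\U$ are the elements $\alpha^{i}(1+\alpha)^{j}$, so
representability over $\U$ and over $\U_{1}^{(2)}$ are the same. Let
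$D_{\V}:=D(x,y)$ and $D_{\U}:=D(\alpha,\alpha^{2})$. For $R\in\{\U,\V\}$,
let $\cF_{R}:=\Cr(D_{R})$. Then $\cF_{\V}$ has thirty elements, and they
generate the ring $\V$. By~\eqref{five}, the set $\cF_{\U}$ consists of the
twelve associates of $\alpha$ and $\alpha^{2}$.

Let $\psi:\V\to\U$ be the homomorphism with $\psi(x)=\alpha$ and
$\psi(y)=\alpha^{2}$. It takes twenty-four elements of $\cF_{\V}$ to
associates of $\alpha$, and six to associates of $\alpha^{2}$. The next
fact is also noted in~\cite{PZlift}.

\begin{prop}\label{fund}
If $p$ and $1+p$ are units of $\U$, then $p$ is an associate of
$\alpha^{2^{j}}$ for some $j\geq0$.
\end{prop}

\begin{proof}
Write $p=f/g$ in lowest terms. The polynomials $f$, $g$, and $f+g$ are
nonzero and pairwise coprime, and their only irreducible factors are
$\alpha$ and $1+\alpha$. So in some order they are $1$, $\alpha^{i}$, and
$(1+\alpha)^{k}$, with $i,k>0$. The equation $1+\alpha^{i}=(1+\alpha)^{k}$
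holds only when $i=k$ is a power of two.
\end{proof}

Let $[ij]$ be the determinant of columns $i$ and $j$ of $[I|D_{\V}]$. Let
$\Lambda$ be the group of integer weightings of the edges of $K_{5}$ in
which the weights at each vertex sum to zero.

\begin{prop}\label{lattice}
The map $w\mapsto\prod_{i<j}[ij]^{w_{ij}}$ is an isomorphism from $\Lambda$
to the group of units of $\V$. For the unit $c$ that corresponds to $w$,
let $|c|^{2}:=\sum_{i<j} w_{ij}^{2}$. If $c\neq1$, then $|c|^{2}\geq4$,
with equality if and only if $c\in\cF_{\V}$.
\end{prop}

\begin{proof}
The determinants $[14]$, $[15]$, $[34]$, $[35]$, and $[45]$ are $x$, $y$,
$1+x$, $1+y$, and $x+y$, which freely generate the units. The other five
are equal to $1$. Choose any integer weights on the first five edges. The
conditions at vertices $4$ and $5$ determine $w_{24}$ and $w_{25}$. The
triangle on $\{1,2,3\}$ must then have prescribed vertex sums, with the
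even total $2w_{45}$. So its weights are uniquely determined integers. This
proves the first statement.

The support of a nonzero member of $\Lambda$ has no vertex of degree one,
and is not a triangle. So it has at least four edges, and $|c|^{2}=4$
exactly when $w$ alternates between $1$ and $-1$ around a $4$-cycle. These
thirty weightings give the cross ratios of $D_{\V}$.
\end{proof}

Permuting the columns of $[I|D_{\V}]$ and restoring the standard form
defines an action of $S_{5}$ on the ring $\V$. The products in
Proposition~\ref{lattice} are unaffected by row operations and scaling, so
$S_{5}$ acts on $\Lambda$ by permuting the vertices of $K_{5}$. The
resulting representation on $\Lambda\otimes\mathbb{R}$ is the irreducible
one indexed by the partition $(3,2)$. Therefore every $S_{5}$-invariant
quadratic form on $\Lambda$ is a multiple of $|\cdot|^{2}$.

\subsection{Quaternary matroids}
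Let $\cN$ be the class of quaternary matroids with no $U_{3,6}$-minor. It
is closed under minors and duality. Recall that $P_{6}$ and $Q_{6}$ are
simple rank-$3$ matroids on six elements. The former has one dependent
triple, and the latter has two, which intersect. The matroid $Q_{6}$ is
self-dual, and has both $U_{2,5}$ and $U_{3,5}$ as minors.

\begin{lem}\label{plane}
Let $M\in\cN$ be simple and of rank three, and suppose that
$M|Z\cong U_{3,5}$. Then every element outside $Z$ lies on exactly two
lines spanned by pairs of $Z$, and these pairs are disjoint.
\end{lem}

\begin{proof}
Embed $M$ in $\mathrm{PG}(2,4)$. Ten lines are spanned by pairs of $Z$, and
each contains three of the sixteen points outside $Z$. Lines through the
same outside point are spanned by disjoint pairs, so no such point is on
three of them. The fifteen ways to choose two disjoint pairs therefore give
fifteen distinct points, and these account for all thirty incidences. The
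remaining point extends $Z$ to $U_{3,6}$, so it is not in $M$.
\end{proof}

Neither $U_{2,6}$ nor $U_{4,6}$ is quaternary, so Lemma~\ref{plane} and
duality give the following.

\begin{cor}\label{six}
A $3$-connected six-element member of $\cN$ with a $U_{2,5}$- or
$U_{3,5}$-minor is isomorphic to $Q_{6}$.
\end{cor}

\begin{thm}[Geelen, Gerards, and Kapoor~\cite{GGK}]\label{ggk}
A matroid is quaternary if and only if it has none of $U_{2,6}$, $U_{4,6}$,
$P_{6}$, $F_{7}^{-}$, $(F_{7}^{-})^{*}$, $P_{8}$, and $P_{8}''$ as a minor.
\end{thm}

We use some standard facts about these matroids~\cite[Appendix]{Oxl}. None
of $F_{7}^{-}$, $(F_{7}^{-})^{*}$, and $P_{8}$ is representable in
characteristic two. The matroid $P_{8}$ has rank four and eight elements.
Each of its single-element contractions is isomorphic to $P_{7}$, which has
five dependent triples. As $P_{8}''$ arises from $P_{8}$ by relaxing two
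disjoint circuit-hyperplanes, each element of $P_{8}''$ lies in exactly
four dependent $4$-sets.

A matroid $M'$ is a \emph{weak image} of $M$ if it has the same ground set
and rank as $M$, and each of its bases is a basis of $M$.

\begin{thm}[Geelen, Oxley, Vertigan, and Whittle~\cite{GOVW}]\label{govw}
Let $M$ and $M'$ be members of $\cN$ with $U_{2,5}$-minors, where $M$ is
$3$-connected and $M'$ is connected. If $M'$ is a weak image of $M$, then
$M'=M$.
\end{thm}

In characteristic two, the hypothesis that $M'\in\cN$ holds automatically.

\begin{lem}\label{weak}
Let $M'$ be a weak image of $M\in\cN$. If $M'$ is representable over a
field of characteristic two, then $M'\in\cN$.
\end{lem}

\begin{proof}
Suppose not. By Theorem~\ref{ggk}, some minor $Q'=M'/C\del D$ is isomorphic
to $U_{2,6}$, $U_{4,6}$, $U_{3,6}$, $P_{6}$, or $P_{8}''$. We may take $C$
to be independent and $D$ to be coindependent in $M'$. Then $Q'$ is a weak
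image of $Q:=M/C\del D$. Since $Q\in\cN$, we have $Q\neq Q'$. This rules
out the uniform matroids. If $Q'\cong P_{6}$, then $Q\cong U_{3,6}$, which
is impossible.

Hence $Q'\cong P_{8}''$. Choose an element $e$ in a basis of $Q$ that is
not a basis of $Q'$. Then $Q/e$ has rank three, seven elements, and at most
three dependent triples. If it has three, then some element is in two of
them. In any case we can delete an element so that at most one dependent
triple remains. The result is $P_{6}$ or $U_{3,6}$, a contradiction.
\end{proof}

\section{Confining cross ratios}\label{sec:confine}

In this section we show that a representation over $\U$ or $\V$ has no
cross ratios beyond those of the generic line. We use the following case of
the Confinement Theorem. A matrix is \emph{defined over} a subfield if it
can be scaled to have all its entries in that subfield, and it is
\emph{$3$-connected} if its matroid is.

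\begin{thm}[Pendavingh and Van Zwam~\cite{PZconf}]\label{conf}
Let $F_{0}$ be a subfield of $F$. Let $A$ be a $3$-connected matrix over
$F$, with a $3$-connected minor $B$ that is defined over $F_{0}$. If $A$ is
not defined over $F_{0}$, then it has a $3$-connected minor $A'$ such that
\begin{enumerate}
\item $A'$ is not defined over $F_{0}$;
\item up to scaling and relabeling, $B$ is obtained from $A'$ by removing
at most one row and at most one column; and
\item if both a row and a column are removed, then removing a suitable one
of them leaves a $3$-connected matrix.
\end{enumerate}
\end{thm}

\begin{lem}\label{generate}
Let $A$ represent a $3$-connected member of $\cN$ over a field $F$ of
characteristic two, and suppose that $\Cr(A)$ generates $F$.
\begin{enumerate}
\item The cross ratios of any five-point minor of $A$ generate $F$.
\item If $p\in\Cr(A)$ does not generate $F$, then $p$ is a cross ratio of
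a five-point minor of $A$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $A$ is defined over no proper subfield. Suppose that the cross
ratios of a five-point minor $B$ generate a proper subfield $F_{0}$, and
let $A'$ be given by Theorem~\ref{conf}. Then $A'$ is built from $B$ in one
or two single-element steps, through $3$-connected matrices. Up to duality,
each step extends $U_{3,5}$ or $Q_{6}$, by Corollary~\ref{six}. In both
cases Lemma~\ref{plane} shows that the new point is the intersection of two
lines spanned by old points. So each step preserves the property of being
defined over $F_{0}$. This contradiction proves~(i).

For~(ii), apply Theorem~\ref{conf} with $F_{0}=\GF(2)(p)$ and
$B=\left[\begin{smallmatrix}1&1\\1&p\end{smallmatrix}\right]$. We obtain a
$3$-connected five-element minor that has $p$ as a cross ratio. Its matroid
must be $U_{2,5}$ or $U_{3,5}$.
\end{proof}

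\begin{lem}\label{basic}
Let $R\in\{\U,\V\}$, and let $A$ be an $R$-matrix that represents a
$3$-connected member of $\cN$. If $\cF_{R}\subseteq\Cr(A)$, then
$\Cr(A)=\cF_{R}$.
\end{lem}

\begin{proof}
Lemma~\ref{generate} applies with $F$ equal to the fraction field of $R$.
Let $p\in\Cr(A)$.

First suppose that $R=\U$. By Proposition~\ref{fund}, $p$ is an associate
of some $\alpha^{2^{j}}$, and so has degree $2^{j}$ as a rational function.
We may assume that $j\geq1$, so that $p$ is a square. By
Lemma~\ref{generate}, $p$ belongs to a five-point minor that also has a
nonsquare cross ratio. This minor is similar to some $D(p,q)$, where $q$ is
not a square. The cross ratios $q$ and $q/p$ are both nonsquares, so they
have degree one. Hence $p$ has degree at most two, and $p\in\cF_{\U}$.

We record one more consequence. Give the units of $\U$ the quadratic form
\[
\|\alpha^{i}(1+\alpha)^{j}\|^{2}:=i^{2}+ij+j^{2}.
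\]
Its value is $1$ on the associates of $\alpha$, and $4$ on those of
$\alpha^{2}$. In a five-point minor of $A$, at most one of the five classes
in~\eqref{five} consists of squares, because any two of them generate
$\GF(2)(\alpha)$. So the sum of $\|\cdot\|^{2}$ over the thirty cross
ratios of that minor, counted with multiplicity, is at most
$24+6\cdot4=48$.

Now suppose that $R=\V$. By Lemma~\ref{generate}(ii), $A$ has a minor
similar to some $D(p,q)$. Let $\tau:\V\to\V$ take $x$ to $p$ and $y$ to
$q$. For each $\sigma\in S_{5}$, the matrix $\psi\sigma(A)$ satisfies the
hypotheses of the lemma over $\U$. By the previous paragraph,
\begin{equation}\label{energy}
\sum_{c\in\cF_{\V}}\|\psi\sigma\tau(c)\|^{2}\;\leq\;48\;=\;
\sum_{c\in\cF_{\V}}\|\psi\sigma(c)\|^{2}.
\end{equation}
The quadratic form $c\mapsto\sum_{\sigma}\|\psi\sigma(c)\|^{2}$ is
$S_{5}$-invariant, and is therefore a positive multiple of $|c|^{2}$.
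Summing~\eqref{energy} over $\sigma$ gives
\[
\sum_{c\in\cF_{\V}}|\tau(c)|^{2}\leq\sum_{c\in\cF_{\V}}|c|^{2}=30\cdot4.
\]
No $\tau(c)$ is equal to $1$. So Proposition~\ref{lattice} shows that every
$\tau(c)$ is in $\cF_{\V}$. In particular, $p=\tau(x)\in\cF_{\V}$.
\end{proof}

\section{The setup}\label{sec:setup}

Fix a field $K$ of characteristic two that does not contain $\GF(4)$, and
let $\Sr:=\GF(4)\times K$. The polynomial $t^{2}+t+1$ has no root in $K$,
and hence none in~$\Sr$.

\begin{dfn}
Let $N$ be a five-point $\Sr$-matrix. A \emph{model} of $N$ is a
homomorphism $\phi:R\to\Sr$, where $R\in\{\U,\V\}$, such that $\phi(D_{R})$
is similar to $N$ and $\phi$ is injective on $\cF_{R}$.
\end{dfn}

A model is also injective on $\cF_{R}\cup\{1\}$, since $1+c$ is a unit for
every $c\in\cF_{R}$.

\begin{lem}\label{model}
Every five-point $\Sr$-matrix has a model.
\end{lem}

\begin{proof}
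A cross ratio $p$ over $\Sr$ has six distinct associates. Indeed, no
involution fixes $p$, as $p$ and $1+p$ are units, and a fixed point of a
map of order three would be a root of $t^{2}+t+1$.

Let the matrix be similar to $D(p,q)$, and let $\phi:\V\to\Sr$ take $x$ to
$p$ and $y$ to $q$. If $\phi$ is injective on $\cF_{\V}$, we are done.
Otherwise two different four-element subsets give the same cross ratio, and
after relabeling, $q$ is an associate of $p$. The $\GF(4)$-coordinates of
$p$ and $q$ are distinct, so $q$ is the image of $p$ under an involution.
The involutions are conjugate, so by permuting $1$, $2$, and $3$ we may
assume that $q=1/p$. Multiplying the second row by $p$ shows that
$D(p,1/p)$ is similar to $D(p,p^{2})$.

Now let $\phi':\U\to\Sr$ take $\alpha$ to $p$. If $\phi'$ is not injective
on $\cF_{\U}$, then $p^{2}$ is an associate of $p$. As before, it must be
$1/p$, $1+p$, or $p/(1+p)$. Each possibility gives $p^{2}+p+1=0$. Therefore
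$\phi'$ is a model.
\end{proof}

\begin{dfn}
Let $\phi:R\to\Sr$ be a model, and let $A$ be an $\Sr$-matrix. A
\emph{$\phi$-lift} of $A$ is an $R$-matrix $\hA$ with the same labels, such
that $\Cr(\hA)\subseteq\cF_{R}$ and $\phi(\hA)$ is a scaling of $A$.
\end{dfn}

Lifts are preserved by pivoting, transposing, and taking submatrices. They
also extend across a parallel or series extension: we repeat a column or
row, which creates no new cross ratio. If $\phi$ is a model of a minor of
$A$, then every $\phi$-lift $\hA$ satisfies $\Cr(\hA)=\cF_{R}$, because
$\phi(\Cr(\hA))=\Cr(A)\supseteq\phi(\cF_{R})$. The next lemma adapts the
uniqueness of lifts in~\cite{PZlift}.

\begin{lem}\label{unique}
Any two $\phi$-lifts of a matrix are equal up to scaling.
\end{lem}

\begin{proof}
Scale both lifts to have entries equal to $1$ on a maximal forest of their
common graph. Then their images under $\phi$ are equal. Let $H$ be the
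subgraph formed by the edges on which they agree. If some edge is not in
$H$, choose one whose ends are as close as possible in $H$. With a shortest
path in $H$, this edge forms an induced cycle. The two alternating products
around the cycle lie in $\cF_{R}\cup\{1\}$ and have the same image, so they
are equal. Thus the chosen edge is in $H$, a contradiction.
\end{proof}

The choice of five-point minor turns out not to matter.

\begin{lem}\label{transfer}
Let $A$ be an $\Sr$-matrix that represents a $3$-connected member of $\cN$.
Let $\phi:R\to\Sr$ and $\phi':R'\to\Sr$ be models of five-point minors of
$A$. If $A$ has a $\phi$-lift, then it has a $\phi'$-lift.
\end{lem}

\begin{proof}
Let $\hA$ be a $\phi$-lift. It has a minor similar to some $D(p,q)$ with
$\phi(D(p,q))=\phi'(D_{R'})$. By Lemma~\ref{generate}(i), $p$ and $q$
generate the fraction field of $R$. We find an isomorphism $\tau:R'\to R$
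such that $\phi\tau=\phi'$ and $\tau(\cF_{R'})=\cF_{R}$. Then
$\tau^{-1}(\hA)$ is the required lift.

Suppose that $R=\V$. Then $p$ and $q$ are algebraically independent, so
$D(p,q)$ has thirty distinct cross ratios, and these make up $\cF_{\V}$.
Hence $\phi'(D_{R'})$ has thirty cross ratios, and $R'=\V$. Let $\tau(x)=p$
and $\tau(y)=q$. This map is injective, and it is surjective because
$\cF_{\V}$ generates $\V$.

Suppose that $R=\U$. Then $\phi'(D_{R'})$ has at most twelve cross ratios,
so $R'=\U$ and $\phi(q)=\phi(p)^{2}$. The elements $p$ and $q/p$ of
$\cF_{\U}$ have the same image, so $q=p^{2}$. As $p$ generates
$\GF(2)(\alpha)$, it is an associate of $\alpha$. We let $\tau(\alpha)=p$.
\end{proof}

\section{Connectivity}\label{sec:conn}

We need a pair of elements, each of which can be deleted while keeping the
same five-point minor. We use two standard facts~\cite{Oxl}. A
single-element extension of a $3$-connected matroid is $3$-connected unless
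the new element is a loop, a coloop, or parallel to another element. Also,
let $M$ be $3$-connected with a minor $N$ isomorphic to $U_{2,5}$ or
$U_{3,5}$. Seymour's Splitter Theorem gives a sequence
$M=M_{0},M_{1},\ldots,M_{k}\cong N$ of $3$-connected matroids, where
$M_{i}$ is obtained from $M_{i-1}$ by deleting or contracting an
element~$e_{i}$.

\begin{lem}\label{pair}
Let $M\in\cN$ be $3$-connected with at least seven elements, and fix a
representation of $M$ over $\Sr$ that has a five-point minor. Up to
duality, there are distinct elements $u$ and $v$, and a five-point matrix
$N$, such that
\begin{enumerate}
\item $M\del u$ is $3$-connected;
\item $M\del v$ is $3$-connected, or is a series extension of a
$3$-connected matroid; and
\item the induced representations of $M\del u$ and $M\del v$ both have a
minor similar to $N$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a sequence as above. By duality we may assume that $e_{1}$ is deleted.
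If $M$ has seven elements, then $M_{1}\cong Q_{6}$, and we choose $M_{2}$
afresh to be a $U_{3,5}$-restriction of $M_{1}$. Let $N$ be the induced
representation of $M_{k}$. If $e_{2}$ is deleted, then $M\del e_{2}$ is a
simple extension of $M_{2}$ of the same rank, and we take
$(u,v)=(e_{1},e_{2})$.

So we may assume that $e_{2}$ is contracted, and hence that $k\geq3$. Note
that $M\del v$ is connected for every $v$, so~(ii) holds whenever
$M\del v/e_{2}$ is $3$-connected. Suppose that $e_{1}$ is parallel to an
element $z$ in $M/e_{2}$. Then the representations of $M\del z/e_{2}$ and
$M_{2}$ are similar, and we take $(u,v)=(e_{1},z)$.

Otherwise $M/e_{2}$ is $3$-connected, as are $M\del e_{1}$ and
$M\del e_{1}/e_{2}$. Dualizing and exchanging $e_{1}$ with $e_{2}$
preserves this situation, so we may assume that $e_{3}$ is deleted. Now
$M\del e_{3}/e_{2}$ is a simple extension of $M_{3}$ of the same rank. It
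is therefore $3$-connected, and we take $(u,v)=(e_{1},e_{3})$.
\end{proof}

\section{The reduction}\label{sec:red}

We can now prove that the lift of one five-point minor extends to the whole
matrix. The companion matrix, and the use of pivots that preserve a
distinguished $2\times2$ submatrix, come from~\cite{GGK} and~\cite{HMZ}.

\begin{thm}\label{lift}
Let $A$ be an $\Sr$-matrix that represents a $3$-connected matroid
$M\in\cN$. If $\phi:R\to\Sr$ is a model of a five-point minor of $A$, then
$A$ has a $\phi$-lift.
\end{thm}

\begin{proof}
We use induction on $|E(M)|$. By Lemma~\ref{transfer}, it is enough to
treat one model of one five-point minor. If $|E(M)|=5$ there is nothing to
prove.

Suppose that $|E(M)|=6$, so that $M\cong Q_{6}$. Let $\phi$ be a model of
the $U_{3,5}$-restriction. Label this restriction $z_{1},\ldots,z_{5}$, so
that the sixth element lies on the lines $z_{1}z_{2}$ and $z_{3}z_{4}$.
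With respect to the basis $\{z_{1},z_{2},z_{3}\}$, the restriction has a
lift $D(p,q)^{T}$, and $A$ is a scaling of the image of
\[
\begin{bmatrix}1&1&1\\1&p&1\\1&q&0\end{bmatrix}.
\]
Every subdeterminant that uses the last column is $0$, $1$, $q$, or $1+p$.
So this is an $R$-matrix, and it is a lift by Lemma~\ref{basic}.

Now suppose that $|E(M)|\geq7$. Take $u$, $v$, and $N$ from
Lemma~\ref{pair}, and let $\phi$ be a model of $N$. Since $M\del u$ is
$3$-connected, $M\del\{u,v\}$ is connected and has the same rank as $M$. We
pivot so that $u$ and $v$ label columns. By induction, $A-u$ and $A-v$ have
$\phi$-lifts. By Lemma~\ref{unique}, we can scale these lifts to agree on
their common columns. Together they form a matrix $\hA$ over $R$ such that
$\hA-u$ and $\hA-v$ are $\phi$-lifts of $A-u$ and $A-v$.

The graph $G(A-\{u,v\})$ is connected, so a scaling that fixes
$A-\{u,v\}$ multiplies all rows by the same unit. It follows that
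$\phi(\hA)$ is a scaling of $A$, and we assume that $\phi(\hA)=A$. These
properties persist when we scale both matrices correspondingly, or pivot in
both on an entry outside the columns $u$ and $v$. In particular, the
entries of $\hA$ are always zero or units.

\begin{claim}\label{zero}
If $\det(A[Z])=0$, then $\det(\hA[Z])=0$.
\end{claim}

\begin{proof}
Suppose that $Z$ is a counterexample. Then $u,v\in Z$. If $Z$ contains a
third column, then that column has a nonzero entry in $\hA[Z]$. Pivoting on
this entry and removing its row and column from $Z$ gives a smaller
counterexample. So we may assume that $Z=\{a,b,u,v\}$. All four entries of
$\hA[Z]$ are nonzero, since otherwise its determinant is zero or a unit.
Thus
\begin{equation}\label{bad}
\frac{\hA_{bu}}{\hA_{au}}\neq\frac{\hA_{bv}}{\hA_{av}},
\quad\text{but these ratios have the same image under $\phi$.}
\end{equation}

Subject to~\eqref{bad}, we pivot so that a shortest path from $a$ to $b$ in
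$G(A-\{u,v\})$ is as short as possible. Suppose that this path has length
at least six, and that it begins $a,f_{1},c_{1},f_{2},c_{2}$. The column
$f_{2}$ is zero in rows $a$ and $b$. So pivoting on $c_{1}f_{2}$ does not
alter $\hA[Z]$. This pivot makes $f_{1}$ adjacent to $c_{2}$, and keeps the
edges of the path that avoid $c_{1}$ and $f_{2}$. We obtain a shorter path,
a contradiction. Hence the length is two or four.

Suppose that the path is $a,f,b$. Divide both ratios in~\eqref{bad} by
$\hA_{bf}/\hA_{af}$. This gives two distinct elements of
$\cF_{R}\cup\{1\}$ with the same image, which is impossible.

Therefore the path is $a,e,c,f,b$. After scaling, $\hA$ has the submatrix
\[
\begin{array}{c|cccc}
 & e & f & u & v\\\hline
a & 1 & 0 & p & p'\\
c & 1 & 1 & s & s'\\
b & 0 & 1 & q & q'
\end{array}
\]
where $q/p\neq q'/p'$ and $\phi(q/p)=\phi(q'/p')$. The four elements
\[
s,\qquad s+p,\qquad s+q,\qquad s+p+q
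\]
are subdeterminants of $\hA-v$. We call $u$ \emph{tight} if one of them is
zero, and we use the same term for $v$. If $s\neq0$, then $s/p$ and $s/q$
belong to $\cF_{R}\cup\{1\}$.

If $u$ is tight, then $q/p\in\cF_{R}\cup\{1\}$. When $s=0$, this follows
from the induced $6$-cycle through $u$. When $s$ is $p$ or $q$, it follows
from the last sentence of the previous paragraph. When $s=p+q\neq0$, the
element $q/p=1+s/p$ is an associate of $s/p$. The same holds for $v$. So
$u$ and $v$ are not both tight, and by symmetry we assume that $v$ is not.

For $r\in R$, let $\bar r$ be the $\GF(4)$-coordinate of $\phi(r)$. As $v$
is not tight,
\[
\bar s'\notin\{0,\,\bar p',\,\bar q',\,\bar p'+\bar q'\}.
\]
This forces $\bar p'=\bar q'$ and $\bar s'/\bar p'\notin\GF(2)$. Hence
$\bar p=\bar q$ as well.

Suppose that $u$ is tight. Then $1+q/p$ is zero or a unit, and its image in
$\GF(4)$ is zero. So $q=p$, and $\phi(q')=\phi(p')$. Now $s'/p'$ and
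$s'/q'$ have the same image, and are therefore equal. Thus $q'/p'=1=q/p$, a
contradiction.

So $u$ is not tight, and $\bar s/\bar p\notin\GF(2)$. Suppose that
$\bar s/\bar p=\bar s'/\bar p'$. Consider the $2\times2$ subdeterminants of
$A[\{a,b,c,u,v\}]$. Each is zero or a unit of $\Sr$, and each has
$\GF(4)$-coordinate zero, so all are zero. Thus $\phi(s/p)=\phi(s'/p')$ and
$\phi(s/q)=\phi(s'/q')$. Injectivity gives $s/p=s'/p'$ and $s/q=s'/q'$, and
again $q/p=q'/p'$.

In the remaining case, write $\omega=\bar s/\bar p$. Over $\GF(4)$, the
displayed submatrix represents a rank-$3$ minor of $M$ in which
$a,e,b,f,u,v$ are the points
\[
(1,0,0),\quad(1,1,0),\quad(0,0,1),\quad(0,1,1),\quad
(1,\omega,1),\quad(1,\omega^{2},1).
\]
No three of these are collinear. So $M$ has a $U_{3,6}$-minor, and this
contradiction proves the claim.
\end{proof}

The converse of Claim~\ref{zero} follows by applying $\phi$. Therefore
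$\hA$ represents $M$ over the fraction field of $R$.

\begin{claim}\label{unit}
$\hA$ is an $R$-matrix.
\end{claim}

\begin{proof}
Suppose that some nonzero subdeterminant is not a unit, and let
$\mathfrak{m}$ be a maximal ideal of $R$ that contains it. Let $M'$ be the
matroid represented by the image of $\hA$ over the field $R/\mathfrak{m}$.
Then $M'$ is a weak image of $M$, and $M'\neq M$. By Lemma~\ref{weak},
$M'\in\cN$.

The nonzero entries of $\hA$ are units, so the reduction has the same graph
as $\hA$, and $M'$ is connected. Since $\hA-u$ is an $R$-matrix,
$M'\del u=M\del u$. This matroid has a $Q_{6}$-minor, by the Splitter
Theorem and Corollary~\ref{six}. So both $M$ and $M'$ have
$U_{2,5}$-minors, and we have contradicted Theorem~\ref{govw}.
\end{proof}

Finally, $\Cr(\hA)\supseteq\Cr(\hA-u)=\cF_{R}$. By Lemma~\ref{basic} we
have $\Cr(\hA)=\cF_{R}$, so $\hA$ is a $\phi$-lift of $A$.
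\end{proof}

\section{Conclusion}

It remains to deal with matroids that have no five-point minor. For these
we use two known results. Here $\Delta_{T}(\agde)$ is obtained from $\agde$
by a $\Delta$-$Y$ exchange on a triangle $T$.

\begin{thm}[Semple and Whittle~\cite{SWno}]\label{sw}
A $3$-connected representable matroid with no $U_{2,5}$- or
$U_{3,5}$-minor is binary or ternary.
\end{thm}

\begin{thm}[Geelen; see Hall, Mayhew, and Van Zwam~\cite{HMZ}]\label{nreg}
A ternary matroid is near-regular if and only if it has none of
$F_{7}^{-}$, $(F_{7}^{-})^{*}$, $P_{8}$, $\agde$, $(\agde)^{*}$, and
$\Delta_{T}(\agde)$ as a minor.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $F$ be a field of characteristic two. Sending $\alpha$ to any element
of $F\setminus\{0,1\}$ defines a homomorphism from $\U$ to $F$. So~(iv)
implies~(iii). Clearly~(iii) implies~(ii), and~(ii) implies~(i).

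Suppose that~(i) holds for the field $K$. Every matroid is built from
$3$-connected minors by direct sums and $2$-sums, so we may assume that $M$
is $3$-connected. Let $A$ represent $M$ over $\Sr=\GF(4)\times K$. If $A$
has a five-point minor, then Lemma~\ref{model} and Theorem~\ref{lift} show
that $M$ is representable over $\U$ or $\V$. In the second case we apply
$\psi$ to obtain a representation over $\U$.

Otherwise $M$ is binary or ternary, by Theorem~\ref{sw}. A matrix over
$\GF(2)$ is already a $\U$-matrix, so we assume that $M$ is ternary. The
first three matroids in Theorem~\ref{nreg} are not representable in
characteristic two. A field over which $\agde$ is representable contains a
root of $t^{2}+t+1$ (see~\cite{HMZ, Oxl}). The same is true of the last two
matroids, because duality and $Y$-$\Delta$ exchanges preserve
representability over a field~\cite{AO}. So none of the six is a minor of
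$M$, and $M$ is near-regular. That is, $M$ is represented by a matrix over
$\mathbb{Z}[\alpha,1/(\alpha(1-\alpha))]$ whose nonzero subdeterminants
have the form $\pm\alpha^{i}(1-\alpha)^{j}$. Reducing this matrix modulo
two gives a representation over $\U$.
\end{proof}

Corollary~\ref{three} follows at once, since a quaternary matroid is
representable over every field that contains $\GF(4)$.

\begin{proof}[Proof of Theorem~\ref{cross}]
Combine $A$ with a $\GF(4)$-representation of $M$ to obtain an $\Sr$-matrix
$A_{1}$. Let $N_{1}$ be the minor that corresponds to $N$, and let
$\phi:R\to\Sr$ be a model of $N_{1}$. By Theorem~\ref{lift},
\[
\Cr(A_{1})\subseteq\phi(\cF_{R})=\Cr(N_{1}).
\]
Projecting to the second coordinate completes the proof.
\end{proof}

Theorems~\ref{cross} and~\ref{lift} are false without the exclusion of
$U_{3,6}$. The cross ratios of a generic representation of $U_{3,6}$ in
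characteristic two generate a field of transcendence degree four, whereas a
five-point minor has only two parameters. A proof of the remaining case of
Conjecture~\ref{conj} would therefore have to choose which representation
to lift.

\end{document}
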